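# Ordered self-cycles beyond the arity and nesting restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elad and Shoham proved that the Ordered Self-Cycle fragment OSC[α] is decidable for six axioms α describing total and prefix orders. They asked about partial orders and lattice-like structures. We prove decidability of a larger logic, which allows symbols of any arity, nested terms, and any number of partial, total and prefix orders. This logic and each of the six original fragments are 3EXPTIME-complete. In contrast, OSC is undecidable for semilattices, lattices, modular lattices and distributive lattices.

## 1. Known and new results

### The known theorem

Let *strict*, *tot* and *pref* axiomatize strict partial, total and prefix orders. A prefix order is a partial order in which the elements below any element form a chain. We call these three the *base axioms*. Let *succ* be

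∀x ∃y (x≺y ∧ ∀z (x≺z → y⪯z)),

and let *pred* be its dual. The axiom *prosucc* adds ∀x x≺f(x) to *succ*, for every unary function f on the ordered sort. Its dual is *regpred*.

An OSC[α] sentence has the form α∧φ, where α axiomatizes an order ≺ on a sort s∞, and:

1. φ uses a single variable x of sort s∞.
2. Symbols other than ≺ have at most one argument of sort s∞.
3. In the quantifier-alternation graph of φ, the only cycles, and the only edges leaving s∞, are loops at s∞ caused by function symbols.
4. Nested function terms of sort s∞ are ground.

The one-sorted core OSC\*[α] has positive Boolean combinations of sentences ∀x ψ, with ψ quantifier-free. It uses only ≺, equality, unary predicates and the terms c, x, f(x).

Elad, Padon and Shoham [1] proved that OSC[tot] is decidable. The strongest result I know is the following.

**Theorem (Elad–Shoham [2]).** OSC[α] is decidable when α is *tot* or *pref*, alone or conjoined with one of *prosucc* and *regpred*.

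Their procedure for prefix orders reduces to a non-elementary theory, and they give no lower bounds.

### New results

Two terms s, t are **close** if either

- one of them does not contain x, or
- there is a term w such that each of s, t is w or has the form F(r₁,…,r_k), where every rᵢ is w or does not contain x.

We define **OSC⁺** as follows. The signature has finitely many order symbols on s∞. Each carries one of the axioms

strict, tot, pref, tot∧succ, tot∧pred, pref∧succ, pref∧pred.

All other function and relation symbols may have any arity. The sentence satisfies conditions 1 and 3. It is in Skolem form, built by ∧, ∨, ∀ from:

- **(a)** R(t̄), ¬R(t̄), s≺t, s≠t and s⋠t, for arbitrary terms. Here R is any non-order relation symbol, and s⋠t means ¬(s≺t) ∧ s≠t.
- **(b)** s=t and ¬(s≺t), for close terms.
- **(c)** ¬(s≺t), for arbitrary terms, when the axiom of ≺ is *strict*.

So condition 2 is dropped, and condition 4 is replaced by the restriction in (b). An example is

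∀x [ F(g(x),h(x)) ≺ g(g(x)) ∧ R(x,g(h(x))) ∧ ( g(h(x))=h(x) ∨ g(g(x))=c ) ].

Any two terms of a Skolemized OSC sentence are close. Progressivity and regressivity can be moved into φ. Hence OSC⁺ contains all six fragments of [2], as well as OSC[strict].

**Theorem A.** Satisfiability for OSC⁺ is decidable in 3EXPTIME. For one-sorted inputs of length n whose atoms have at most q symbols, it is decidable in time 2^(n^(O(q²))). For one-sorted inputs with at most unary functions and relations of bounded arity, it is in EXPTIME, whatever the nesting depth.

**Theorem B.** Let α be *strict* or one of the six axioms of [2].

1. OSC\*[α] is EXPTIME-complete.
2. OSC[α] and OSC⁺ are 3EXPTIME-complete.
3. One-sorted OSC⁺ is 2EXPTIME-complete, already with a single partial order.

**Theorem C.** OSC\*[α] is undecidable when α axiomatizes meet-semilattices, join-semilattices, lattices, modular lattices or distributive lattices. This holds already for ∃\*∀∃\* sentences in the pure language of order.

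The restriction in (b) cannot simply be removed. With unary predicates, ∀x f(g(x))=g(f(x)) encodes tilings of ℕ², and an order of type ℤ satisfies all seven axioms. Over a total or prefix order, two negated order atoms and a common upper bound force the same equation.

### Related work

Without orders, the class ∃\*∀∃\* is decidable in three classical cases [3]:

- with equality and no functions (Ackermann);
- with functions and no equality (Gurevich, Maslov–Orevkov; in EXPTIME by Grädel [4]);
- with equality and one unary function (Shelah).

After Skolemization, OSC⁺ contains the first two. Restricting equations to shallow terms is also a known idea [5, 6].

For one total or prefix order with unary predicates, Rabin's theorem [7] decides all of first-order logic. This gives another non-elementary route to the six known cases. It does not cover partial orders, several orders or additional binary relations. A different, function-free logic with one linear order is treated in [8].

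I borrow the combination of amalgamation and type elimination from description logics with concrete domains [9, 10, 11]. There the order lives on a separate sort of data values. Here the functions act on the ordered elements and take several arguments, which requires the decomposition in Section 5.

Undecidability of low-alternation fragments of lattice theories is known [12]. Theorem C uses only one universal quantifier.

The proofs below do not depend on [1, 2]. I do not claim their symbolic model property for the new fragments.

## 2. Covers

Sections 2–5 treat one-sorted sentences.

Every subformula ∀x ψ is a sentence and occurs positively. Working from the inside out, replace it by a new nullary predicate p, and add the requirement ∀x(¬p∨ψ). So we may assume that the input is ∀x φ with φ quantifier-free.

We also assume that x, some constant, and every non-order symbol occur in φ. Let T be the set of subterms of φ, so |T|≤n. An element is **named** if it is the value of a ground term in T. Put T(u)={t(u) : t∈T}.

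The *star* of an element u consists of u and all values F(ā) where some aᵢ is u and every aᵢ is u or named.

Let M satisfy the base axioms. A **cover** of M is an algebra N for the function symbols, with a homomorphism h:N→M such that:

- every named element of M has exactly one preimage;
- h is injective on every star.

We make N a structure. Non-order relations are pulled back along h. For each total or prefix order, choose a linear order < on every fibre of h. For a partial order, let < be empty. Put

a≺b iff h(a)≺h(b), or h(a)=h(b) and a<b.

This lexicographic construction preserves each base axiom.

**Lemma 1.** If M satisfies ∀x φ, so does every cover N.

*Proof.* Fix u∈N. We show that each formula (a)–(c) true at h(u) is true at u. For (a), use h(t(u))=t(h(u)) and the fact that a⪯b implies h(a)⪯h(b). In (c), the order is an exact pullback.

For (b), let s, t be close and suppose h(s(u))=h(t(u)). If one term is ground, the first cover condition gives s(u)=t(u). Otherwise both values lie in the star of w(u), and the second condition gives s(u)=t(u). So both s=t and ¬(s≺t) are preserved. ∎

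**Lemma 2.** The axioms *succ* and *pred* can be eliminated in polynomial time, adding only constants to the signature and O(1) to q.

*Proof.* For each order with *succ* and each ground t∈T, add a constant t⁺ and the conjunct

t≺t⁺ ∧ (¬(t≺x) ∨ x=t⁺ ∨ t⁺≺x).

Do the dual for *pred*, and keep only the base axioms. A model of the old sentence clearly expands to a model of the new one.

Conversely, let M satisfy the new sentence. Let C be the set of elements named with respect to the *old* formula. On

N = (C×{0}) ∪ ((M∖C)×ℕ)

interpret the old function symbols as follows. If m=F(a₁,…,a_k) in M, then F((a₁,i₁),…,(a_k,i_k)) is (m,0) for m∈C, and (m, max iⱼ) otherwise. All unnamed elements in the star of (a,i) have index i. So the first projection is a cover, and Lemma 1 applies.

For an order with *succ*, order the fibres by increasing index. If a∉C, the successor of (a,i) is (a,i+1). The successor of a named element (t,0) is (t⁺,0). For *pred*, use decreasing index and the dual argument. ∎

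From now on only base axioms occur.

## 3. Amalgamating orders

For each prefix order we record an auxiliary ternary relation D. A finite structure (A,≺,D) is **admissible** if A is a set of vertices in a finite rooted tree such that:

- ≺ is the proper ancestor relation;
- every vertex of A has at most one child;
- D(a,b,c) holds iff a∧b⪯c, where a∧b is the nearest common ancestor.

Passing to the closure of A under ∧, we may take the tree to have at most 2|A| vertices.

A finite set with several orders is admissible if each order satisfies its base axiom and each prefix order, with its D, is admissible. Restrictions of admissible structures are admissible. The next lemma is a form of the standard amalgamation properties of orders and trees.

**Lemma 3.**

1. Any structure satisfying the base axioms can be given relations D that make all its finite restrictions admissible.
2. If admissible A and B agree on A∩B, some admissible structure on A∪B restricts to both.

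*Proof.* Treat each order separately. To *shield* a vertex v of a tree is to insert one new vertex between v and all its children. Among the old vertices, this changes only the meets of incomparable pairs whose meet was v.

(1) A finite prefix order is a forest. Add a root and shield every original vertex. The infinite case follows by compactness, because admissibility passes to restrictions.

(2) For partial orders, take the transitive closure of the union. Consider a shortest nonempty chain with given endpoints in A. It has no inner vertex outside A, since the two steps at such a vertex could be merged in B. So the closure restricts to the order of A, and likewise to that of B. In particular it is irreflexive. For total orders, take a linear extension of this closure.

For prefix orders, take witnessing trees T_A and T_B, and add a new root to each. Put S=A∩B. In each tree, let Ŝ consist of the root and all a∧b with a,b∈S. This set is closed under meets. Moreover

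a∧b ⪯ c∧d iff D(a,b,c) and D(a,b,d),

so the two copies of Ŝ are isomorphic over S. Identify them, keeping the trees otherwise disjoint. A vertex of Ŝ∖S is the root or has at least two children in both trees. Hence it lies in neither A nor B.

Each of T_A, T_B arises from the tree Ŝ by subdividing edges and attaching subtrees. Perform both sets of operations, putting the subdivision vertices of T_A first on each edge. This preserves ancestors and meets within T_A and within T_B.

Finally, shield every vertex of A∪B. The meet of two incomparable elements of A lies outside A∪B, so it is unaffected. The same holds for B. ∎

## 4. Certificates

A *partial structure* is a finite admissible set with total interpretations of the other relations and partial interpretations of the functions. We call a defined value F(ā)=b an *entry*. The restriction B|X keeps the entries whose arguments and value lie in X. Write B⊨φ(u) if all terms of T are defined at u and φ is true there.

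Fix a nonempty partial structure G, and suppose B|G=G. A **block** of B is a nonempty set S⊆B∖G with this property:

> Every entry with arguments in G∪S, at least one of them in S, has its value in G∪S.

The **task** of the block is B|(G∪S), taken up to isomorphism fixing G pointwise.

A **start** is a partial structure B with B|G=G and B⊨φ(u) for all u∈G, together with a partition of B∖G into blocks.

A **solution** of a task A is a partial structure B with B|A=A, together with a partition of B∖A into blocks, such that:

- **(S1)** B⊨φ(u) for all u∈A∖G;
- **(S2)** every entry of B with all arguments in G has its value in A.

A **k-certificate** consists of G, a start, a set 𝒯 of tasks, and a solution for each task in 𝒯. All these structures have at most k elements. The tasks of all blocks in their partitions must belong to 𝒯.

**Lemma 4.** If a certificate exists, then ∀x φ has a model.

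*Proof.* We build a chain of partial structures Mᵢ, each with a queue of disjoint blocks whose tasks are in 𝒯. Every element outside the queued blocks will satisfy φ. Let M₀ be the start.

Remove the first block S from the queue, and let A=Mᵢ|(G∪S). Take a copy B of its solution with B∩Mᵢ=A. On Mᵢ∪B, amalgamate the orders by Lemma 3, and take the unions of the other relations and of the entries.

The entries are consistent. Suppose both structures define F(ā), so that ā lies in A. If some argument is in S, the entry of Mᵢ lies in A because S is a block. Otherwise the entry of B lies in A by (S2). In either case the two entries agree.

The result Mᵢ₊₁ restricts to both Mᵢ and B. Append the blocks of B to the queue. No entry of B has an argument in an older queued block, and no entry of Mᵢ has an argument in a new one. So all queued sets remain blocks, with unchanged tasks. By (S1), the elements of S now satisfy φ.

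Every block is eventually removed. Hence every element of the union of the chain satisfies φ. The base axioms are universal, so they hold in the union. Complete the functions arbitrarily. ∎

## 5. Every model yields a small certificate

**Lemma 5.** If ∀x φ is satisfiable, it has a k-certificate with k=n^(O(q)). If all functions are at most unary, k=O(n⁵) suffices.

*Proof.* Let M be a model and C its set of named elements.

**Step 1: unravelling.** Let N be the least set that contains C and contains a formal pair ⟨E,m⟩ for every finite E⊆N∖C and every m∈M∖C. Put h(c)=c for c∈C, and h⟨E,m⟩=m.

Given arguments ā, let m=F(h(ā)) in M, and let E be the set of arguments outside C. Define F(ā) to be

- m, if m∈C;
- u, if E={u} and h(u)=m;
- ⟨E,m⟩, otherwise.

Then h is a homomorphism, and elements of C have unique preimages. The star of u∈C contains only elements of C and pairs ⟨∅,m⟩. The star of u∉C contains only u, elements of C, and pairs ⟨{u},m⟩ with m≠h(u). So N is a cover, and by Lemma 1 a model. Add relations D by Lemma 3.

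**Step 2: the global part.** For t∈T, put G_t=C if t is x or is ground. For any other t=F(t₁,…,t_j), put

G_t = C ∪ {F(ā) : aᵢ∈G_{tᵢ} for all i}.

Let G be the union of the G_t. By induction |G_t|≤(n+1)^|t|, so |G|≤n(n+1)^q. With at most unary functions, |G_t|≤n|t| and |G|≤n³.

If F(ā)=⟨E,m⟩, then either this pair is one of the arguments or E consists of arguments. Induction on terms therefore gives:

**(i)** If ⟨E,m⟩∈G, then E⊆G. If ⟨E,m⟩∈T(u)∖{u}, then E⊆T(u).

**Step 3: the dominator forest.** Let V=N∖G. The *parents* of ⟨E,m⟩∈V are the elements of E∖G. A *descent* from z starts at z and repeatedly moves to a parent, until it reaches an element with no parents. Descents are finite and have no repetitions.

Write v⊴z if every descent from z contains v. This is a partial order on V.

The elements below z form a finite chain. Indeed, they all lie on one descent from z. Suppose v comes before v′ on it. A descent from v avoiding v′ would give a descent from z avoiding v′. Hence v′⊴v.

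So V is a forest. Put ↑v={z : v⊴z}. We need three more facts.

**(ii)** If all arguments of F(ā) lie in G∪↑v, and at least one lies in ↑v, then F(ā)∈C∪↑v.

The value is in C, or is the only argument outside C, or is ⟨E,m⟩. In the last case it is outside G by (i). It has a parent, and all its parents are in ↑v, so it is in ↑v.

**(iii)** For u∈V and t∈T, we have t(u)∈G_t∪↑u.

This is clear for x and for ground terms. Let t=F(t₁,…,t_j). If every tᵢ(u) is in G_{tᵢ}, then t(u)∈G_t. Otherwise use induction and (ii).

**(iv)** Suppose z∈T(u)∩↑v, and either u∈G or u⊴v. Then v∈T(u).

By (i), a descent from z stays in T(u) at least until it reaches u. If u∈G, it stays there throughout. It contains v, and if u⊴v, then v comes no later than u.

**Step 4: the blocks are small.** For v∈V define

S_v = ↑v ∩ ⋃{T(u) : u∈N∖↑v}.

Suppose u contributes an element to S_v. By (iii) and the forest property, either u∈G or u is strictly below v. In the second case, (iv) puts the whole chain from u to v inside T(u). So u is among the n nearest elements below v. Therefore

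|S_v| ≤ n(|G|+n).

Also by (iv), S_v is downward closed in ↑v. In particular, a nonempty S_v contains v.

**Step 5: the certificate.** Give every finite subset of N its restricted partial structure. Let 𝒯 consist of the tasks G∪S_v with S_v≠∅. For such v put

B_v = G ∪ ⋃{T(u) : u∈S_v}.

By (iii), G∪S_v ⊆ B_v ⊆ G∪↑v.

Let w range over the minimal elements of ↑v∖S_v. The cones ↑w partition ↑v∖S_v. We claim that

S_w = B_v∩↑w.

The inclusion ⊇ holds because S_v is disjoint from ↑w. For ⊆, let z∈T(u)∩↑w with u∉↑w. Then u∈↑v, since otherwise z∈S_v. So u is strictly below w, and minimality of w gives u∈S_v. This proves the claim.

Thus the nonempty sets S_w partition B_v∖(G∪S_v). They are blocks of B_v by (ii).

Condition (S1) holds because N is a model. For (S2), consider an entry with arguments in G and value outside G. Its value has no parents and lies in ↑v, so it equals v∈S_v. Hence B_v solves the task G∪S_v.

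For the start take B=⋃{T(u) : u∈G}. For each minimal w∈V we have S_w=B∩↑w. The nonempty such sets partition B∖G, and they are blocks by (ii).

All these structures have O(n²|G|+n³) elements. ∎

## 6. Proof of Theorem A

**One sort.** Take k from Lemma 5, and let r≤q bound the arities. A partial structure with at most k elements, together with a partition, has a description of length polynomial in n and k^(r+3). All such objects can be listed and checked in time exponential in such a polynomial. Admissibility is checked by listing trees with at most 2k vertices.

For each G, begin with all tasks of size at most k. Repeatedly delete any task that has no solution of size at most k whose blocks all have surviving tasks. Accept if, at the end, some start of size at most k has only surviving tasks.

This finds a k-certificate exactly when one exists. By Lemmas 4 and 5 it decides satisfiability. Substituting the two values of k gives the two one-sorted bounds.

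**Many sorts.** Add a constant of each sort. By condition 3, the functions into sorts other than s∞ are acyclic and take no argument from s∞. These sorts therefore have at most doubly exponentially many ground terms. Since φ is universal and the order axioms concern only s∞, we may restrict these sorts to the values of their ground terms.

Enumerate all algebras of at most this size on the other sorts. There are triply exponentially many. For each one:

1. Expand the quantifiers over the other sorts into conjunctions.
2. Evaluate the terms and equations of those sorts.
3. Replace each remaining symbol by a family of symbols, indexed by its arguments of those sorts.

Terms without x become ground, and close terms stay close. The result is a one-sorted OSC⁺ sentence of doubly exponential length n′, whose atoms have at most n symbols. It is decided in time 2^(n′^(O(n²))), which is triply exponential. The input is satisfiable iff one of these sentences is. ∎

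## 7. Proof of Theorem B

The upper bounds follow from Theorem A, since q≤n in general and q is bounded in OSC\*.

For the lower bounds we use that alternating space L equals deterministic time 2^(O(L)) [13]. The lower bound in part 1 is essentially the classical one for the monadic Ackermann class [3].

Take an alternating machine on a cyclic tape of length L. A configuration is a map K:ℤ_L→Γ, with the state recorded in the scanned cell. Its two successors are given by local rules

K^b(j) = δ_b(K(j−1),K(j),K(j+1)), b∈{0,1}.

Let K₀ be the initial configuration. For a∈Γ, define acc_a(x) to be

- *true*, if a carries an accepting state;
- A(f₀x)∨A(f₁x), if it carries an existential state;
- A(f₀x)∧A(f₁x), if it carries a universal state;
- *false*, otherwise.

Consider the following universally quantified scheme.

- **(H1)** Q_{K₀(j)}(c,j), and ¬A(c).
- **(H2)** Q_a(x,j−1) ∧ Q_{a′}(x,j) ∧ Q_{a″}(x,j+1) → Q_{δ_b(a,a′,a″)}(f_b x, j).
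- **(H3)** Q_a(x,j) ∧ acc_a(x) → A(x).

If K₀ is accepting, induction on the accepting computation derives A(c), so the scheme is unsatisfiable.

Otherwise the full computation tree is a model, with A marking the accepting configurations. Number its nodes by ℕ, with c=0 and f_b(i)=2i+1+b. Under < it satisfies *tot*, *pref* and *prosucc*. Under > it satisfies *tot*, *pref* and *regpred*.

Deterministic classes are closed under complement, so it remains to express the scheme in polynomial size.

**Part 1: L polynomial.** Use one unary predicate for each Q_a(·,j).

**Part 2: L=2^(2^m).** Use sorts S₀,…,S_m, constants minᵢ and maxᵢ, functions pᵢ:Sᵢ²→Sᵢ₊₁, and binary relations Nᵢ. Require N₀(min₀,max₀) and

- minᵢ₊₁=pᵢ(minᵢ,minᵢ) and maxᵢ₊₁=pᵢ(maxᵢ,maxᵢ);
- Nᵢ(v,v′) → Nᵢ₊₁(pᵢ(u,v), pᵢ(u,v′));
- Nᵢ(v,v′) → Nᵢ₊₁(pᵢ(v,maxᵢ), pᵢ(v′,minᵢ)).

By induction, every model has an Nᵢ-walk with 2^(2^i) positions from minᵢ to maxᵢ. There is also a model in which each (Sᵢ,Nᵢ) is exactly such a path.

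Let the cell variables range over S_m. Express cyclic adjacency by N_m(u,v) ∨ (u=max_m ∧ v=min_m). Suppose K₀ is blank from position e onwards. Express the first half of (H1), using predicates I₀,…,I_e, by

I₀(min_m), Iᵢ(u)∧N_m(u,v) → I_{min(i+1,e)}(v), Iᵢ(v) → Q_{K₀(i)}(c,v).

The result is in OSC[α]. Every model satisfies the scheme along the walk. If K₀ is not accepting, the computation tree together with the exact paths is a model.

**Part 3: L=2^m.** Use constants 0, 1, c, unary functions s, f₀, f₁, β₁,…,β_m, and an m-ary function F_a for each a∈Γ. Write q_a(t) for F_a(β₁t,…,β_m t). Require 0≠1, P(c) and ¬A(c). For every x with P(x), require:

- P(sx), P(f_b x), x≺sx and f_b(sx)≺f_b(x).
- Each βᵢx equals 0 or 1. These bits form the *address* of x, and the address of sx is one greater modulo L.
- If K₀ has symbol a at the address of x, then q_a(x)≺c.
- q_a(x)≺x ∧ q_{a′}(sx)≺x ∧ q_{a″}(ssx)≺x → q_{δ_b(a,a′,a″)}(sx)≺f_b x.
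- (q_a(x)≺x ∧ acc_a(x)) ∨ A(sx) → A(x).

Every equation has a ground side. So this is a polynomial-size OSC⁺ sentence over one partial order.

Say that x∈P *holds* K if F_{K(j)}(j)≺x for all j, with j written in binary. The elements sⁱx run through all addresses. Hence c holds K₀. By transitivity, if x holds K, then every sⁱx holds K and f_b x holds K^b.

By induction on acceptance, every element x holding an accepting configuration is in A. For the induction step, apply the last rule at an sⁱx whose address is the head position, and propagate back to x. So the sentence is unsatisfiable if K₀ is accepting.

Otherwise let P be the set of terms built from c by s, f₀, f₁. Give each term its configuration, with s changing nothing. Its address is its number of occurrences of s, modulo L. Let A mark the accepting configurations. Add the elements 0, 1 and distinct elements F_a(j).

Let ≺ be the transitive closure of the following edges, for x∈P with configuration K:

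x → sx, f_b(sx) → f_b(x), F_{K(j)}(j) → x.

There is no cycle. No edge enters F_a(j), an edge of the first kind can only be followed by edges of that kind, and edges of the second kind shorten terms.

Edges within P preserve the configuration. So F_a(j)≺x holds exactly when the configuration of x has a at position j. All requirements follow. ∎

## 8. Proof of Theorem C

A tiling system is a finite set Θ with relations H₀,H₁⊆Θ². A tiling is a map τ:ℕ²→Θ with

(τ(i,j),τ(i+1,j))∈H₀ and (τ(i,j),τ(i,j+1))∈H₁.

Existence of a tiling is undecidable [14]. By König's lemma, it is equivalent to tileability of all finite squares.

The axioms below use constants, the order, one universal variable x and existential witnesses. Skolemizing the witnesses as terms f(x) gives OSC\* sentences. Quantifying the constants instead gives ∃\*∀∃\* sentences. Throughout, s∈{0,1} and a,b∈ℤ₃.

### Semilattices, lattices and modular lattices

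A *label* is a triple ℓ=(θ,a,b) with θ∈Θ. The *conflicting pairs* of labels are

- (θ,a,b), (θ′,a+1,b) with (θ,θ′)∉H₀;
- (θ,a,b), (θ′,a,b+1) with (θ,θ′)∉H₁.

Use constants o_s, p_s, m_s, n_{s,a}, d and e_ℓ. Abbreviate

Strip_{s,a}(x) := p_{1−s}⪯x ∧ m_s⋠x ∧ x⋠n_{s,a}.

The axioms are:

- **(M1)** Strip_{s,0}(o_s).
- **(M2)** If Strip_{s,a}(x), there are y, z with Strip_{s,a+1}(y), z⪯x, z⪯y, z⪯p_s and z⋠n_{s,a}.
- **(M3)** If x⋠n_{0,a} and x⋠n_{1,b}, there is y with y⪯x, y⪯d and y⋠e_{(θ,a,b)} for some θ.
- **(M4)** For each conflicting pair ℓ, ℓ′: if x⪯d, m₀⋠x and m₁⋠x, then x⪯e_ℓ or x⪯e_{ℓ′}.

**A meet-semilattice model gives a tiling.** By (M1) and (M2), there are elements X_{s,i} satisfying Strip_{s, i mod 3}. There are also elements z_{s,i} below X_{s,i}, X_{s,i+1} and p_s, but not below n_{s, i mod 3}.

Since p_s is below every X_{1−s,j}, the meet

u_{ij} = X_{0,i} ∧ X_{0,i+1} ∧ X_{1,j} ∧ X_{1,j+1}

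lies above z_{0,i} and z_{1,j}. By (M3) there are y_{ij}⪯u_{ij}∧d and a tile τ(i,j) such that y_{ij}⋠e_ℓ for ℓ=(τ(i,j), i mod 3, j mod 3).

The element X_{0,i+1}∧X_{1,j}∧d lies above y_{ij} and y_{i+1,j}, and above neither m₀ nor m₁. By (M4), their labels do not conflict. The vertical case is symmetric. So τ is a tiling.

**A tiling τ gives a modular lattice model.** Take a rational vector space with basis

ρ_{s,i}, μ_{s,i}, v_{s,c} (i∈ℕ, c=(c₀,c₁)∈ℕ²).

Put

- U_{s,i} = span{μ_{s,j} : j≠i, i+1};
- Z_{s,i} = span({ρ_{s,i}} ∪ {v_{s,c} : c_s=i}) + U_{s,i}.

A subspace *involves* a basis vector if one of its vectors has a nonzero coordinate there. Let 𝓛 consist of the subspaces X such that:

- if X involves ρ_{s,i}, then Z_{s,i}⊆X;
- if X involves v_{s,c}, then U_{s,c_s}⊆X.

Both conditions are preserved by sums and intersections. So 𝓛 is a sublattice of a subspace lattice, and is modular.

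Put w_c=v_{0,c}+v_{1,c}, and give the cell c the label (τ(c), c₀ mod 3, c₁ mod 3). Interpret the constants by the following members of 𝓛:

- p_s is spanned by all basis vectors with first index s;
- m_s is spanned by all μ_{s,i};
- n_{s,a} is spanned by all basis vectors except the ρ_{s,i} with i≡a;
- d = m₀+m₁+span{w_c : c∈ℕ²};
- e_ℓ = m₀+m₁+span{w_c : c does not have label ℓ};
- o_s = p_{1−s}+Z_{s,0}.

Axiom (M1) is immediate. If x⊈n_{s,a}, then x contains some Z_{s,i} with i≡a.

For (M2), take z=Z_{s,i} and y=p_{1−s}+Z_{s,i}+Z_{s,i+1}, which omits μ_{s,i+1}. For (M3), x contains Z_{0,i}+Z_{1,j} with i≡a and j≡b. Take y=span{w_{(i,j)}}+U_{0,i}+U_{1,j}.

For (M4), suppose x⊆d contains neither m₀ nor m₁, and lies in neither e_ℓ nor e_{ℓ′}. Then there are cells c, c′ with labels ℓ, ℓ′ such that x involves v_{s,c} and v_{s,c′} for both s.

If |c_s−c′_s|≥2, then x contains U_{s,c_s}+U_{s,c′_s}=m_s, which is excluded. So both coordinates differ by at most 1. The residues now force c′ to be the right or upper neighbour of c, as specified by the conflict. This contradicts τ being a tiling.

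Thus satisfiability is undecidable over **every** class of meet-semilattices that contains the modular lattices. Reversing the order gives the result for join-semilattices.

### Distributive lattices

A *point* is a pair (s,i) with i∈ℕ, and its *kind* is (s, i mod 3). For a kind σ=(s,a), put σ⁺=(s,a+1). A *transversal* is a set of six points, one of each kind.

A *record* λ assigns a value to each unordered pair of distinct kinds. It assigns a tile λ_{a,b} to {(0,a),(1,b)}, and a bit to each {σ,σ⁺}. We require:

- if {(0,a),(0,a+1)} has bit 1, then (λ_{a,b},λ_{a+1,b})∈H₀ for all b;
- if {(1,b),(1,b+1)} has bit 1, then (λ_{a,b},λ_{a,b+1})∈H₁ for all a.

Use constants o, n_σ and c_λ. Say that x *touches* σ if x⋠n_σ, and that x *shows* λ if c_λ⋠x. Touching passes upwards and showing passes downwards. An element is *σ-pure* if it touches σ and no other kind. The axioms are:

- **(D1)** o touches every kind.
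- **(D2)** If x touches σ, there are a σ-pure y⪯x, a σ⁺-pure y′, and a z above both that shows a record with bit 1 at {σ,σ⁺}.
- **(D3)** If x touches every kind, some y⪯x touches every kind and shows a record.
- **(D4)** If x touches distinct kinds σ, σ′, all records that x shows agree at {σ,σ′}.

**A distributive model gives a tiling.** Fix N≥3, and consider only points of index below N. We choose an element r_π for each point π, pure of the kind of π.

For each s, apply (D2) to o to get r_{s,0} and r_{s,1}. Then apply it repeatedly to the last element r_{s,i}, replacing that element by y and putting r_{s,i+1}=y′. Each join r_{s,i}∨r_{s,i+1} now shows a record with bit 1 at its two kinds. This remains true when the elements are made smaller.

Next treat the finitely many transversals ζ in turn. Apply (D3) to the join of the r_π with π∈ζ, obtaining y. Replace each such r_π by r_π∧y. By distributivity,

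y = ⋁_{π∈ζ} (r_π∧y).

If π has kind σ, the other five terms of this join lie below n_σ, while y does not. So r_π∧y is still σ-pure.

At the end, the join over each transversal ζ shows some record λ^ζ. Let π, π′ have distinct kinds σ, σ′. Then r_π∨r_{π′} touches both kinds and shows λ^ζ for every ζ containing both points. By (D4), the value of λ^ζ at {σ,σ′} depends only on π and π′. It is 1 for consecutive points.

Let τ(i,j) be this value for the points (0,i) and (1,j). The points (0,i), (0,i+1), (1,j) lie in a common transversal, whose record enforces H₀. The same argument gives H₁. So τ tiles the N×N square.

**A tiling τ gives a distributive model.** Let Ω be the disjoint union of the set of all points and the set of all transversals. Let 𝓛 consist of the sets X⊆Ω with this property:

> Every transversal that is not an element of X contains all the points of X.

This family is closed under unions and intersections, so it is a distributive lattice. For a set A of points, put

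[A] = A ∪ {ζ : A⊈ζ}.

This is the least member of 𝓛 containing A.

Give each transversal the record whose tiles are read from τ. Its bit at {σ,σ⁺} is 1 exactly when its point of kind σ⁺ immediately follows its point of kind σ.

Let o=Ω. Let n_σ be Ω without the points of kind σ. Let c_λ be the set of transversals with record λ. Then X touches σ iff it contains a point of kind σ, and X shows λ iff it omits a transversal with record λ.

Axiom (D1) is clear. For (D2), choose π=(s,i)∈X of kind σ, put π′=(s,i+1), and take [{π}], [{π′}] and [{π,π′}]. For (D3), take [ζ] for a transversal ζ whose points lie in X. For (D4), all transversals omitted by X share their points of kinds σ and σ′, so their records agree there.

The axioms therefore have a distributive model iff a tiling exists. ∎
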